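# Complexity of cut and project sets: curved windows and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koivusalo and Walton determined the order of growth $p(r)\asymp r^\alpha$ of the complexity of a cut and project set with a polytopal window. We determine the order of growth for every lattice and every semialgebraic or subanalytic window. It follows that, in this class, an aperiodic linearly repetitive cut and project set must have a polytopal window. For polytopal windows we prove an asymptotic formula $p(r)\sim Cr^\alpha$, again for every lattice. Finally, we give an explicit upper bound for the leading constant at maximal growth and show that almost every lattice attains it.

## 1. Introduction

### 1.1 Setting

Let $\Gamma$ be a lattice in $\mathbb R^d\times\mathbb R^n$, with $d,n\ge1$, and write $\gamma=(\pi\gamma,\gamma^*)$. As usual, we assume that $\pi$ is injective on $\Gamma$ and that $\Gamma^*$ is dense in $\mathbb R^n$. The scheme is *aperiodic* if $\gamma\mapsto\gamma^*$ is also injective.

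A *window* is a nonempty compact set $W\subset\mathbb R^n$ that is the closure of its interior. It is *polytopal* if it is a finite union of convex polytopes. A point $x$ is *nonsingular* if $x+\Gamma^*$ misses $\partial W$; such points are dense. Put
$$\Gamma(r)=\{\gamma\in\Gamma:|\pi\gamma|\le r\},\qquad P_r(x)=\{\gamma\in\Gamma(r):x+\gamma^*\in W\}.$$
The *complexity* $p(r)$ is the number of distinct *patterns* $P_r(x)$ with $x\in W$ nonsingular. Since $P_r$ is constant near each nonsingular point, $p(r)$ is the usual number of $r$-patches of the cut and project set up to translation [KW, §2].

For a proper subspace $V\subset\mathbb R^n$, define
$$\Gamma^V=\{\gamma\in\Gamma:\gamma^*\in V\},\qquad a(V)=d-\operatorname{rk}\Gamma^V+\dim\operatorname{span}\big((\Gamma^V)^*\big).$$

### 1.2 Previous results

Building on Julien [J], Koivusalo and Walton [KW, Theorem 6.1] proved that $p(r)\asymp r^\alpha$ when $W$ is a convex polytope. Here $\alpha$ is the maximum of $a(V_1)+\dots+a(V_n)$ over facet directions $V_1,\dots,V_n$ with independent normals. Walton [Wal] extended this to all polytopal windows, and Kaiser [K] treated polytopal windows in certain homogeneous Lie groups. These results determine $p(r)$ up to a bounded factor.

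Precise counts are known in special cases, such as cubical billiards [Ba] and two-dimensional Sturmian words [BV]. For codings of generic torus rotations, corresponding to $d=1$, asymptotic formulas were proved by Steineder and Winkler [SW] for boxes and by Steineder [St] for polytopes. For convex polytopes, Steineder identified the constant as the volume of the projection body.

To our knowledge, no general result covers curved windows. In the introduction of [Wal], Walton suggests that linear repetitivity, and even $p(r)\ll r^d$, should force the window to be polytopal or to have fractal boundary.

### 1.3 New results

Call a set or map *tame* if it is definable, with parameters, in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. All semialgebraic sets and all bounded subanalytic sets are tame. Examples include polytopal windows, balls, cylinders and windows with real-analytic boundary.

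For a tame window there is a compact tame set $\Sigma\subset\partial W$ of dimension at most $n-2$ such that $\partial_0W=\partial W\setminus\Sigma$ is an analytic hypersurface dense in $\partial W$ (see §2.1). Fix such a set. The finitely many connected components of $\partial_0W$ are the *faces*. Let $\nu(z)$ be a unit normal at $z\in\partial_0W$. For a face $Z$ put
$$V_Z=\bigcap_{z\in Z}T_zZ,\qquad a_Z=a(V_Z),$$
and define
$$\alpha=\max\Big\{\sum_{i=1}^n a_{Z_i}\ :\ z_i\in Z_i,\ \ \nu(z_1),\dots,\nu(z_n)\text{ linearly independent}\Big\}.$$
A curved face may be used several times. For convex polytopes this is the exponent of [KW]. For a solid circular cylinder in $\mathbb R^3$ with axis direction $L$, it equals $2a(L)+a(L^\perp)$.

**Theorem A.** *For every $\Gamma$ and every tame window, $p(r)\asymp r^\alpha$.*

**Corollary.** *Suppose that the scheme is aperiodic and $W$ is tame.*

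1. *If $\partial W$ is an analytic hypersurface, or $\partial_0W$ has a point of nonzero Gaussian curvature, then $p(r)\asymp r^{dn}$.*
2. *If $W$ is not polytopal, then $p(r)\gg r^{d+1}$. In particular, the cut and project set is not linearly repetitive.*

Part 2 confirms Walton's suggestion for tame windows. It shows that his characterisation of linear repetitivity [Wal] accounts for all aperiodic examples with tame windows.

If $W$ is polytopal, we choose the faces to be relatively open convex subsets of hyperplanes. To do so, cover $\partial W$ by finitely many hyperplanes and let $\Sigma$ consist of the boundary points lying on at least two of them. Call a set of faces *spanning* if its normals span $\mathbb R^n$.

**Theorem B.** *Let $W$ be polytopal and $\Gamma$ arbitrary. For every spanning set $\mathcal G$ of faces, the limit*
$$c_{\mathcal G}=\lim_{r\to\infty}r^{-\alpha}\,\#\Big((0,1)^n\cap\bigcap_{F\in\mathcal G}\big(F-\Gamma(r)^*\big)\Big)$$
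*exists, and*
$$\lim_{r\to\infty}\frac{p(r)}{r^\alpha}=\operatorname{vol}(W)\sum_{\mathcal G\ \mathrm{spanning}}(-1)^{|\mathcal G|-n}c_{\mathcal G}\ \in(0,\infty).$$

No genericity or Diophantine condition is required. For example, the Ammann–Beenker point set with unit edges has $p(r)\sim(16+12\sqrt2)\,r^2$ (§6.3).

Let $\theta$ be the volume of the unit ball of $\mathbb R^d$ divided by the covolume of $\Gamma$. Put
$$C_{\rm gen}=\frac{\theta^n\operatorname{vol}(W)}{n!}\int_{(\partial_0W)^n}\big|\det(\nu(z_1),\dots,\nu(z_n))\big|\,dz_1\cdots dz_n .$$

**Theorem C.** *Let $W$ be tame. For every $\Gamma$ we have $\limsup_{r\to\infty}p(r)/r^{dn}\le C_{\rm gen}$. For almost every $g\in GL_{d+n}(\mathbb R)$, the lattice $\Gamma=g\mathbb Z^{d+n}$ satisfies $p(r)\sim C_{\rm gen}\,r^{dn}$.*

For convex $W$, the volume formula for zonoids [Sch, §5.3] gives $C_{\rm gen}=\theta^n\operatorname{vol}(W)\operatorname{vol}(\Pi W)$, where $\Pi W$ is the projection body. Thus Theorem C extends the form of Steineder's result to curved windows and all $d$. We leave open whether $p(r)/r^\alpha$ converges for *every* lattice when the window is curved.

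The main new difficulty in Theorem A is the lower bound. Translates of a curved face cross one another, so many tuples of translates could share the same intersection point. We control this with a theorem of Beck type (§4).

## 2. Preliminaries

Unless stated otherwise, implied constants may depend on $\Gamma$, $W$ and fixed auxiliary data, but not on $r$. We write $b_0$ for the number of connected components.

### 2.1 Tame sets

We use the following standard facts [DM1; DM2, §4].

- **(T1)** Every tame set is a finite disjoint union of tame connected analytic submanifolds, called cells. For nonempty tame $A$ we have $\dim(\overline A\setminus A)<\dim A$. In particular, boundaries of tame sets and closures of null tame sets are null.
- **(T2)** In a tame family of sets, $b_0$ is uniformly bounded.
- **(T3)** For every finite $q$, every closed tame set is the zero set of a nonnegative tame $C^q$ function.

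To construct $\Sigma$, decompose $\partial W$ into cells and let $Y_j$ be those of dimension $n-1$. Every ball centred on $\partial W$ contains interior and exterior points of $W$, so it is disconnected by $\partial W$. Finitely many submanifolds of codimension at least two cannot disconnect a ball. Hence $\partial W=\bigcup_j\overline{Y_j}$, and we may take $\Sigma=\bigcup_j(\overline{Y_j}\setminus Y_j)$.

Near each point of $\partial_0W$, the window occupies exactly one side of $\partial_0W$, because it is the closure of its interior.

### 2.2 Lattice points

The first lemma is a form of uniform distribution for model sets (compare [M]).

**Lemma 1.** *Let $E$ be a real vector space of dimension $e$ and $G$ a second countable locally compact abelian group. Let $L\subset E\times G$ be a discrete cocompact subgroup with dense projection to $G$. Then*
$$\sigma_r=r^{-e}\sum_{(y,h)\in L}\delta_{(y/r,\,h)}$$
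*converges vaguely to the Haar measure $\sigma$ for which $L$ has covolume $1$.*

*Proof.* Restrict $\sigma$ to a relatively compact Borel fundamental domain, and let $\kappa_r$ be the image of this restriction under $(y,h)\mapsto(y/r,h)$. Then $\sigma_r*\kappa_r=\sigma$. For $r\ge1$, the probability measures $\kappa_r$ are supported in a fixed compact set, and they converge to a probability measure $\kappa$ on $\{0\}\times G$. So the $\sigma_r$ are locally uniformly bounded, and every vague limit point $\sigma'$ satisfies $\sigma'*\kappa=\sigma$.

For $(y,h)\in L$, the measure $\sigma_r$ is invariant under translation by $(y/r,h)$. Hence $\sigma'$ is invariant under $(0,h)$, and by density under $\{0\}\times G$. Therefore $\sigma'=\sigma'*\kappa=\sigma$. ∎

In particular,
$$r^{-d}\sum_{\gamma\in\Gamma(r)}\delta_{\gamma^*}\longrightarrow\theta\cdot\mathrm{Leb}\quad\text{vaguely on }\mathbb R^n.\tag{1}$$
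The compact null set $\partial W$ has closed neighbourhoods of arbitrarily small measure. So (1) gives
$$\#\{\gamma\in\Gamma(r):x+\gamma^*\in\partial W\}=o(r^d),\tag{2}$$
uniformly for $x$ in a compact set.

**Lemma 2.** *Let $V,V'$ be proper subspaces of $\mathbb R^n$.*

1. *For fixed $\rho>0$, we have $\#\{\gamma\in\Gamma^V\cap\Gamma(r):|\gamma^*|\le\rho\}\asymp r^{d-a(V)}$.*
2. *If $B$ is bounded with nonempty interior, then $\{\gamma\in\Gamma(r):\gamma^*\in B\}$ meets $\asymp r^{a(V)}$ cosets of $\Gamma^V$.*
3. *We have $1\le a(V)\le d$ and $a(V\cap V')\le a(V)+a(V')$.*

*Proof.* The space $E_V=(\mathbb R^d\times0)\cap\operatorname{span}\Gamma^V$ has dimension $d-a(V)$. The symmetric convex body
$$\{g\in\operatorname{span}\Gamma^V:|\pi g|\le r,\ |g^*|\le\rho\}$$
has volume $\asymp r^{\dim E_V}$ and contains a fixed ball for $r\ge1$. Van der Corput's form of Minkowski's theorem gives the lower bound in part 1, and packing gives the upper bound.

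By (1), the set in part 2 has $\asymp r^d$ elements. By part 1, each coset contains $O(r^{d-a(V)})$ of them. Conversely, each coset meeting the set contains $\gg r^{d-a(V)}$ of the $O(r^d)$ elements $\gamma\in\Gamma(2r)$ with $\operatorname{dist}(\gamma^*,B)\le1$. This proves part 2.

By density, the number of cosets in part 2 is unbounded, so $a(V)\ge1$. For two subgroups of a lattice, the span of the intersection is the intersection of the spans. Hence $E_{V\cap V'}=E_V\cap E_{V'}$. The rest of part 3 follows because $a(V)$ is the codimension of $E_V$ in $\mathbb R^d$. ∎

### 2.3 The exponent

Let $U_t=\sum_{a_Z\ge t}V_Z^\perp$. This is the span of the normals to the faces with $a_Z\ge t$.

We have $U_1=\mathbb R^n$. Otherwise some $v\ne0$ would be tangent to $\partial_0W$ everywhere, and the projection of $\partial W$ along $v$ would be null by Sard's theorem. But that projection equals the projection of the compact set $W$.

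If $\xi_i\in V_{Z_i}^\perp$ are linearly independent, then
$$\sum_i a_{Z_i}=\sum_{t=1}^d\#\{i:a_{Z_i}\ge t\}\le\sum_{t=1}^d\dim U_t.\tag{3}$$
Now choose a basis of $U_d$ from normals to faces with $a_Z=d$. Extend it to a basis of $U_{d-1}$ using faces with $a_Z=d-1$, and continue. This gives points $z_i\in Z_i$, $1\le i\le n$, such that
$$\{\nu(z_i):a_{Z_i}\ge t\}\text{ is a basis of }U_t\text{ for every }t.\tag{4}$$
These normals give equality in (3). Therefore $\alpha=\sum_{t=1}^d\dim U_t$.

### 2.4 Two geometric lemmas

**Lemma 3.** *For every $\rho>0$ and all large $r$, any $x,y\in W$ with $P_r(x)=P_r(y)$ satisfy $|x-y|<\rho$.*

*Proof.* Let $x\ne y$. An interior point $w$ of $W$ that nearly maximises $\langle w,y-x\rangle$ satisfies $w+y-x\notin W$. By density, some $\gamma$ has $x+\gamma^*\in\operatorname{int}W$ and $y+\gamma^*\notin W$. These conditions are open in $(x,y)$. So finitely many $\gamma$ suffice on the compact set $\{(x,y)\in W^2:|x-y|\ge\rho\}$. ∎

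The next lemma, and its use with nearby level sets, go back to Warren [War].

**Lemma 4.** *Let $S_1,\dots,S_N$ be $C^1$ hypersurfaces in a manifold $\Omega$, closed as subsets. Suppose that at each point the hypersurfaces through it have independent normals. Put $S_I=\bigcap_{i\in I}S_i$ and $S_\emptyset=\Omega$. Then*
$$b_0\Big(\Omega\setminus\bigcup_iS_i\Big)\le\sum_I b_0(S_I).$$

*Proof.* Removing a closed connected hypersurface increases $b_0$ by at most one. So, with $\Omega'=\Omega\setminus(S_1\cup\dots\cup S_{N-1})$,
$$b_0(\Omega'\setminus S_N)\le b_0(\Omega')+b_0(\Omega'\cap S_N).$$
Apply induction on $N$ in both $\Omega$ and $S_N$. ∎

## 3. The upper bound in Theorem A

Let $Z$ be a face. The orthogonal projection $Z\to V_Z^\perp$ has rank $\dim V_Z^\perp-1$ everywhere. By Sard's theorem and (T1), the closure of its image is null. Applying (T3) in $V_Z^\perp$, we obtain a tame, $V_Z$-invariant, $C^{n+1}$ function $h_Z\ge0$ on $\mathbb R^n$ whose zero set is null and contains $\overline Z$.

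Form a family of functions $h=h_Z(\cdot+\gamma^*)$ by taking one for each face $Z$ and each coset of $\Gamma^{V_Z}$ meeting $\{\gamma\in\Gamma(r):\gamma^*\in W-W\}$. By Lemma 2, the face $Z$ contributes $O(r^{a_Z})$ functions.

Choose nonsingular points $x_1,\dots,x_{p(r)}\in\Omega=\operatorname{int}W$ that represent all patterns and at which every $h$ is positive. By Sard's theorem, we can choose numbers $0<\varepsilon_h<\min_l h(x_l)$ such that $(\varepsilon_h)_{h\in I}$ is a regular value of $(h)_{h\in I}$ for every subfamily $I$. The hypersurfaces $S_h=\Omega\cap\{h=\varepsilon_h\}$ then satisfy the hypotheses of Lemma 4.

A path in $\Omega$ joining two different $x_l$ meets $\partial W-\gamma^*$ for some $\gamma\in\Gamma(r)$. It therefore meets the zero set of some $h$, and hence meets $S_h$. Consequently
$$p(r)\le\sum_I b_0(S_I).$$
If $S_I\ne\emptyset$, the gradients of the functions in $I$ are independent at a point. So $|I|\le n$, and $b_0(S_I)=O(1)$ by (T2). These gradients lie in the corresponding spaces $V_Z^\perp$, so the corresponding $a_Z$ sum to at most $\alpha$ by (3). There are thus $O(r^\alpha)$ nonzero terms, and $p(r)\ll r^\alpha$. ∎

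## 4. A theorem of Beck type

We use the following case of the Pach–Sharir theorem [PS]. If any two of $M$ distinct simple plane arcs meet in at most $s$ points, where $s\ge1$, then the number of their incidences with $q$ points is
$$O_s\big(q^{(s+1)/(2s+1)}M^{2s/(2s+1)}+q+M\big).$$
Hence, for $t\ge t_0(s)$, the number of points on at least $t$ of the arcs is
$$O_s\big(M^2t^{-2-1/s}+M/t\big).\tag{5}$$

We need a version of Beck's theorem [Be] that allows repeated arcs. The first half of the proof is the usual dyadic argument.

**Lemma 5.** *Given $s,K_0\ge1$ and $\eta>0$, there are $K,\varepsilon>0$ with the following property. Consider a list of $M$ simple plane arcs, any two of which are equal or meet in at most $s$ points. Suppose no point lies on more than $\varepsilon M$ entries. Call an entry light if its arc occurs at most $K_0$ times. Then at most $\eta M^2$ pairs of light entries with different arcs meet at a point lying on more than $K$ entries.*

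*Proof.* A point on between $t$ and $2t$ distinct arcs accounts for at most $(2tK_0)^2$ pairs of light entries. Sum (5) over $t=T,2T,4T,\ldots\le\varepsilon M$. We find that points on at least $T$ distinct arcs account for
$$O_s\big(K_0^2(T^{-1/s}+\varepsilon)M^2\big)$$
pairs. Fix $T\ge t_0(s)$ and $\varepsilon$ so that this is at most $\eta M^2/2$.

Let $H\ge K_0$ and $K=TH$. Call an arc heavy if it occurs more than $H$ times. There are at most $M/H$ heavy arcs. A point on fewer than $T$ distinct arcs but more than $K$ entries lies on a heavy arc. So a given light entry contains at most $sM/H$ such points, each lying on at most $TK_0$ light entries. These points account for at most $sTK_0M^2/H$ pairs, which is at most $\eta M^2/2$ for large $H$. ∎

Let $X=[-\delta,\delta]^m$. An *$i$-sheet* is a set
$$S=\{x\in X:x_i=f_S(x)\},$$
where $f_S$ is analytic near $X$, is independent of $x_i$, and satisfies $|f_S|<\delta$ and $\sum_l|\partial_lf_S|\le\frac12$ on $X$.

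Suppose $S_i$ is an $i$-sheet for each $i\in I$. By the contraction principle and the implicit function theorem, $S_I=\bigcap_{i\in I}S_i$ is the graph of an analytic map $[-\delta,\delta]^{I^c}\to(-\delta,\delta)^I$. For $I=\{1,\dots,m\}$ it is a single point, which we call a *vertex*.

A *sign vector* of a family of sheets records the signs of all the functions $x_i-f_S(x)$ at a point of $X$ lying on none of the sheets.

**Proposition 6.** *Given $m,s\ge1$, there are $c,\varepsilon>0$ with the following property. For $1\le i\le m$, let $\mathcal S_i$ consist of $N$ distinct $i$-sheets. Suppose that:*

- *(i) every finite set obtained by intersecting at most $m$ of the sheets with hyperplanes of the form $\{x_l=\mathrm{const}\}$ has at most $s$ points;*
- *(ii) no point lies on more than $\varepsilon N$ sheets.*

*Then the sheets have at least $cN^m$ sign vectors.*

*Proof.* Choose $S_i\in\mathcal S_i$ independently and uniformly at random. For $a\in I$, let $\mu_{I,a}$ be the number of sheets of $\mathcal S_a$ that contain $S_I$.

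**Claim.** For $1\le j\le m$ and $\eta>0$ there are $K,\varepsilon$, depending only on $j,s,\eta$, such that (i) and (ii) imply $\Pr(\mu_{I,a}>K)\le\eta$ whenever $|I|=j$ and $a\in I$.

For $j=1$ we have $\mu_{I,a}=1$. For $j\ge2$, write $I=J\sqcup\{a,b\}$. By induction, choose $K_0$ so that, for small $\varepsilon$, each of the events
$$\mu_{J\cup\{a\},a}>K_0,\qquad\mu_{J\cup\{b\},b}>K_0\tag{6}$$
has probability at most $\eta/3$.

Condition on $(S_i)_{i\in J}$, and use $(x_a,x_b,y)$ as coordinates on $S_J$, where $y=(x_l)_{l\notin I}$. For $S\in\mathcal S_a$, the trace $S\cap S_J$ is an analytic graph $x_a=\phi_S(x_b,y)$. The same holds for $\mathcal S_b$ with $a$ and $b$ exchanged.

A nonzero analytic function vanishes only on a null set. So we can fix $y$ such that distinct traces give distinct arcs in the $(x_a,x_b)$-plane. We obtain a list of $2N$ arcs. The arc of $S_a$ occurs exactly $\mu_{J\cup\{a\},a}$ times, and likewise for $S_b$.

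Two distinct arcs from the same family meet in finitely many points, by analyticity, and hence in at most $s$ points by (i). Two arcs from different families meet in exactly one point. The common point of the arcs of $S_a$ and $S_b$ lies on at least $\mu_{I,a}$ entries.

Apply Lemma 5 with $\eta/12$ in place of $\eta$. For suitable $K$ and $\varepsilon$, the conditional probability that $\mu_{I,a}>K$ while neither event in (6) occurs is at most $\eta/3$. This proves the claim.

Take $j=m$ and $\eta=1/(2m)$. At least $N^m/2$ tuples have $\mu_{I,a}\le K$ for all $a$, and a vertex arises from at most $K^m$ of them. So there are at least $N^m/(2K^m)$ distinct vertices.

It remains to assign distinct sign vectors to distinct vertices. For each vertex $v$, fix a tuple $(S_i)$ defining it. The set $\{x:x_i>f_{S_i}(x)\text{ for all }i\}$ is open in $X$ and contains $v+\tau(1,\dots,1)$ for small $\tau>0$. Choose a sign vector $\sigma(v)$ that occurs in this set arbitrarily close to $v$. If $\sigma(v)=\sigma(v')$, then
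$$v_i'\ge f_{S_i}(v')\ge v_i-\tfrac12\|v-v'\|_\infty\quad\text{for all }i.$$
By symmetry, also $v_i\ge v'_i-\frac12\|v-v'\|_\infty$ for all $i$. Hence $v=v'$. ∎

## 5. The lower bound in Theorem A, and the Corollary

Translate $W$ so that $0\in\operatorname{int}W$; this does not change $p(r)$. Take $z_i\in Z_i$ as in (4), and write $V_i=V_{Z_i}$ and $a_i=a_{Z_i}$. Use the linear coordinates $x_i=\langle\nu(z_i),x\rangle$.

**Step 1: local form of the boundary.** Near $0$, the set $\partial W-z_i$ is the zero set of
$$F_i(x)=x_i-\phi_i(x),$$
where $\phi_i$ is analytic and independent of $x_i$, with $\phi_i(0)=0$ and $d\phi_i(0)=0$. The sign of $F_i$ determines membership of $W-z_i$.

Fix a small cube $X=[-\delta,\delta]^n\subset\operatorname{int}W$ such that this description holds near $2X$, with $\sum_l|\partial_l\phi_i|\le\frac1{10}$ there. For small $\rho$ and $|w|<\rho$, the set
$$S_i(w)=X\cap(\partial W-z_i-w)=\{x\in X:F_i(x+w)=0\}$$
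is an $i$-sheet.

The derivative $\partial_vF_i$ is independent of $x_i$. So it vanishes identically exactly when $v$ is tangent to $Z_i$ near $z_i$. Since $Z_i$ is connected and analytic, this is equivalent to $v\in V_i$. There are two consequences.

**(a)** *$F_i$ depends only on the coordinates $x_l$ with $a_l\ge a_i$.* Indeed, $V_i\supset U_{a_i}^\perp$, and by (4) the latter space is the common kernel of those coordinates.

**(b)** *After decreasing $\rho$, we have $S_i(w)=S_i(w')$ if and only if $w-w'\in V_i$.* Equality of the sheets means that $F_i(\cdot+w)=F_i(\cdot+w')$ on $X$, which holds if $w-w'\in V_i$. For the converse, choose points $x^{(1)},\dots,x^{(q)}\in X$ at which the differentials of $F_i$ form a basis of the annihilator of $V_i$. The map $w\mapsto(F_i(x^{(l)}+w))_l$ induces a local diffeomorphism on $\mathbb R^n/V_i$, so it is injective modulo $V_i$ near $0$.

**Step 2: the families of sheets.** Let
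$$\mathcal S_i=\{X\cap(\partial W-\gamma^*):\gamma\in\Gamma(r),\ |\gamma^*-z_i|<\rho/2\}.$$
By (b) and Lemma 2(2), we have $|\mathcal S_i|\asymp r^{a_i}$.

By (b) and Lemma 2(1), each of these sheets equals $X\cap(\partial W-\gamma^*)$ for $\gg r^{d-a_i}$ elements $\gamma\in\Gamma(2r)$. So (2) shows that every point of $X$ lies on $o(r^{a_i})$ sheets of $\mathcal S_i$, uniformly in the point.

**Step 3: induction over the weights.** We show by downward induction on $t$ that the families $\mathcal S_i$ with $a_i\ge t$ together have
$$\gg\prod_{a_i\ge t}r^{a_i}$$
sign vectors. This is trivial for $t=d+1$.

For the inductive step, let $I=\{i:a_i=t\}$, which we may assume is nonempty. By (a), each sign vector of the families with $a_i>t$ occurs on a nonempty open set of values of $y=(x_i)_{a_i>t}$. Again by (a), fixing $y$ turns the members of $\mathcal S_i$, for $i\in I$, into sheets in $[-\delta,\delta]^I$. By analyticity, we can choose $y$ in the open set so that distinct sheets remain distinct.

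Keep $N\asymp r^t$ sheets from each of these families. Hypothesis (i) of Proposition 6 holds by (T2), with $s$ independent of $r$ and $y$. Hypothesis (ii) holds for large $r$ by Step 2. Hence each earlier sign vector has $\gg r^{t|I|}$ extensions, with a uniform constant. This completes the induction.

For $t=1$ we obtain $\gg r^\alpha$ sign vectors. Each occurs at a nonsingular point $x\in X$, and the sign vector at $x$ is determined by $P_r(x)$. Thus $p(r)\gg r^\alpha$, and Theorem A is proved. ∎

**Proof of the Corollary.** Aperiodicity gives $a(\{0\})=d$.

In part 1, some face $Z$ has normals spanning $\mathbb R^n$. In the first case, take $\Sigma=\emptyset$, so that the faces are compact and have normals in every direction. In the second case, the Gauss map is locally open. Thus $V_Z=0$, and using $Z$ a total of $n$ times gives $\alpha=dn$.

For part 2, suppose that every $V_Z$ has codimension one. Then every face lies in a hyperplane, so $W$ is a union of closed chambers of a finite arrangement and is polytopal. Hence some face $Z$ has $m=\operatorname{codim}V_Z\ge2$.

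Choose $m$ independent normals to $Z$, and complete them to a basis with normals to faces $Z_{m+1},\dots,Z_n$. Then $V_Z\cap V_{Z_{m+1}}\cap\dots\cap V_{Z_n}=0$. By Lemma 2(3),
$$\alpha\ge(m-1)a_Z+\Big(a_Z+\sum_{i>m}a_{Z_i}\Big)\ge1+d.$$
Linear repetitivity means that every $r$-patch occurs in every ball of radius $O(r)$. This would imply $p(r)\ll r^d$. ∎

## 6. Exact asymptotics for polytopal windows

### 6.1 Counting cosets

**Lemma 7.** *Let $A,B$ be finite-dimensional real vector spaces. Let $K\subset M\subset A\times B$ be discrete subgroups with $M/K$ torsion-free, and put*
$$e=\dim(A\cap\operatorname{span}M)-\dim(A\cap\operatorname{span}K).$$
*Let $G_K\subset G$ be the closures of the projections of $K$ and $M$ to $B$, and let $\psi:G\to G/G_K$ be the quotient map. Let $D\subset A$ be a compact convex neighbourhood of $0$.*

*There is a Haar measure $\lambda$ on $G/G_K$ with the following property. For any $(y_0,h_0)\in A\times B$ and any bounded open convex $C\subset B$, put $U=G\cap(C-h_0)$. Then $\psi(U)$ has null boundary, and the number of $K$-cosets in $(y_0,h_0)+M$ that meet $rD\times C$ is*
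$$\big(\lambda(\psi(U))+o(1)\big)\,r^e.$$

*Proof.* The identity components $G_K^0\subset G^0$ are vector spaces. The set $U$ is a finite union of bounded, relatively open convex subsets of cosets of $G^0$. Their images in $G/G_K^0$ are again open and convex in their components, so they have null boundaries. The map $G/G_K^0\to G/G_K$ has discrete kernel and takes null sets to null sets. Since $\overline{\psi(U)}=\psi(\overline U)$, the open set $\psi(U)$ has null boundary.

Put $E=A\cap\operatorname{span}M$ and $E_K=A\cap\operatorname{span}K$. Choose a linear projection $\varpi:\operatorname{span}M\to E$ that maps $\operatorname{span}K$ onto $E_K$. The difference $y-\varpi(y,h)$ is a linear function of $h$, so it is bounded for $h\in U$. Thus replacing $(y,h)$ by $(\varpi(y,h),h)$, and ignoring $y_0$, sandwiches the original count between the new counts at $r\pm O(1)$.

We may therefore assume that $M$ is a lattice in $E\times G$, that $K$ is a lattice in $E_K\times G_K$, and that we count the $K$-cosets in $M$ meeting $rD_E\times U$, where $D_E=D\cap E$.

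Torsion-freeness gives $M\cap\operatorname{span}K=K$. So $M/K$ embeds in $(E/E_K)\times(G/G_K)$. Its image is cocompact and projects densely to $G/G_K$. It is discrete because $K$ is cocompact in $E_K\times G_K$. Hence Lemma 1 applies, with some limit measure $\sigma$. Let $D'$ be the image of $D_E$ in $E/E_K$, and set $\lambda(\cdot)=\sigma(D'\times\cdot)$.

A coset meeting $rD_E\times U$ has its image in $rD'\times\psi(U)$. This gives the required upper bound.

Conversely, let $U_0$ be open in $G$ with compact closure in $U$. Choose an open neighbourhood $O$ of $0$ in $G_K$ such that $U_0+O\subset U$. Density gives $K+(E_K\times O)=E_K\times G_K$. By cocompactness, there is a bounded set $E_0\subset E_K$ with
$$K+(E_0\times O)=E_K\times G_K.$$
So every coset with image in $rD'\times\psi(U_0)$ meets $(rD_E+E_0)\times U$, which is contained in $(r+O(1))D_E\times U$. By Lemma 1, the lower limit of the normalised count is at least $\lambda(\psi(U_0))$. Now let $U_0$ increase to $U$. ∎

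Let $W$ be polytopal, and let $H_F$ be the hyperplane containing the face $F$. For $\varepsilon>0$, put
$$F^+=\{z\in H_F:\operatorname{dist}(z,F)<\varepsilon\},\qquad F^-=\{z\in F:\operatorname{dist}(z,H_F\setminus F)>\varepsilon\}.$$
Both sets are convex and open in $H_F$. For a spanning set $\mathcal G$ and a bounded open convex $Q\subset\mathbb R^n$, let
$$N_r(\mathcal G,Q)=\#\Big(Q\cap\bigcap_{F\in\mathcal G}\big(F-\Gamma(r)^*\big)\Big).$$
Define $N_r^\pm$ in the same way, using $F^\pm$.

**Lemma 8.** *There are constants $c_{\mathcal G}^-\le c_{\mathcal G}\le c_{\mathcal G}^+$, independent of $Q$, such that*
$$r^{-\alpha}N_r(\mathcal G,Q)\to c_{\mathcal G}\operatorname{vol}Q,\qquad r^{-\alpha}N_r^\pm(\mathcal G,Q)\to c^\pm_{\mathcal G}\operatorname{vol}Q.$$
*Moreover, $c_{\mathcal G}^+-c_{\mathcal G}^-\to0$ as $\varepsilon\to0$.*

*Proof.* Consider the tuples $(\gamma_F)\in\Gamma^{\mathcal G}$ for which the hyperplanes $H_F-\gamma_F^*$ have a common point $v$. This point is unique because $\mathcal G$ is spanning. If there are no such tuples, all the counts vanish. Otherwise the tuples form a coset of the group $M$ defined in the same way with $V_F$ in place of $H_F$.

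Fix points $o_F\in H_F$, and map each tuple to
$$\big((\pi\gamma_F)_F\,;\ v,\ (v+\gamma_F^*-o_F)_F\big)\in A\times B,$$
where $A=(\mathbb R^d)^{\mathcal G}$ and $B=\mathbb R^n\times\prod_{F\in\mathcal G}V_F$. This is the restriction of an injective affine map. Its linear part identifies $M$ with a discrete subgroup of $A\times B$.

Two tuples give the same $v$ exactly when they differ by an element of $K=\prod_F\Gamma^{V_F}$. In particular, $M/K$ embeds in $\mathbb R^n$ and is torsion-free. Thus $N_r$ is the count in Lemma 7, with $D$ a product of unit balls and
$$C=Q\times\prod_F(F-o_F).$$
The counts $N_r^\pm$ correspond to the analogous sets $C^\pm$.

A diagonal tuple $(\gamma,\dots,\gamma)\in M$ projects to $(-\gamma^*,0)\in B$. Hence $G=\mathbb R^n\times G'$ for some closed group $G'$, while $G_K\subset0\times G'$. Lemma 7 therefore gives asymptotics of the form $(c\operatorname{vol}Q+o(1))r^e$, where $c$ is independent of $Q$ and $e$ depends only on $\mathcal G$.

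For large $\varepsilon$, the constant for $N_r^+$ is positive. On the other hand, $N_r^+=O(r^\alpha)$ by Lemma 2, because $v$ is determined by $n$ of the hyperplanes with independent normals. So $e\le\alpha$. This proves the existence of the limits, which are zero if $e<\alpha$.

For the last assertion, suppose first that $|\mathcal G|=n$. Then all tuples are allowed, and $G=B$ by density of $\Gamma^*$. As $\varepsilon\downarrow0$, the sets $\psi(C^-)$ increase to $\psi(C)$, and the compact sets $\psi(\overline{C^+})$ decrease to $\overline{\psi(C)}$. These two limits have the same Haar measure by Lemma 7. So $c^+_{\mathcal G}-c^-_{\mathcal G}\to0$.

In general, a point counted by $N_r^+(\mathcal G,Q)$ but not by $N_r^-(\mathcal G,Q)$ lies outside $F^--\Gamma(r)^*$ for some $F\in\mathcal G$. This face belongs to a spanning subset $\mathcal G'\subset\mathcal G$ of size $n$, and the point contributes to the corresponding difference for $\mathcal G'$. Hence
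$$c_{\mathcal G}^+-c_{\mathcal G}^-\le\sum_{\mathcal G'}(c_{\mathcal G'}^+-c_{\mathcal G'}^-)\to0.\qquad∎$$

### 6.2 Proof of Theorem B

We refine the use of "nice cuts" in [KW]. Fix $\varepsilon>0$. Since $\overline{F^-}$ is a compact subset of $F$, we can choose $0<\delta<\varepsilon$ such that
$$\partial W\cap B(z,\delta)=H_F\cap B(z,\delta)\quad\text{for every face }F\text{ and every }z\in F^-.$$
Let $Q\subset W$ be an open convex polytope of diameter less than $\delta$. Let $p(r,Q)$ be the number of patterns at nonsingular points of $Q$.

Let $\mathcal H$ be the set of labelled hyperplanes $(F,H_F-\gamma^*)$ such that $\gamma\in\Gamma(r)$ and $F-\gamma^*$ meets $Q$. Define $\mathcal H^-$ in the same way using $F^-$. Write $R(\cdot)$ for the number of regions into which an arrangement cuts $Q$.

The hyperplanes of $\mathcal H$ cover $Q\cap(\partial W-\Gamma(r)^*)$. By the choice of $\delta$, the pattern at $x\in Q$ determines the side of each hyperplane of $\mathcal H^-$ on which $x$ lies. Therefore
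$$R(\mathcal H^-)\le p(r,Q)\le R(\mathcal H).\tag{7}$$

For either arrangement $\mathcal A$, the Whitney–Zaslavsky formula [Z] gives
$$R(\mathcal A)=\sum_{\substack{\mathcal B\subset\mathcal A\\ Q\cap\bigcap\mathcal B\ne\emptyset}}(-1)^{|\mathcal B|-\operatorname{codim}\bigcap\mathcal B}.\tag{8}$$
To see this, expand $1_Q\prod_{H\in\mathcal A}(1-1_H)$ and apply the additive Euler characteristic, which equals $(-1)^{\dim}$ on nonempty relatively open convex polytopes. The argument allows repeated hyperplanes.

A subfamily $\mathcal B$ in (8) has at most one hyperplane with each label. It is determined by its set of labels together with a maximal subfamily having independent normals.

If $\operatorname{codim}\bigcap\mathcal B<n$, these normals can be completed to a basis using at least one more face. Since every $a_F\ge1$, the weights of the independent subfamily sum to at most $\alpha-1$. By Lemma 2, there are only $O(r^{\alpha-1})$ such terms.

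Each remaining term corresponds to a spanning set $\mathcal G$ of labels and a point $v\in Q$, and has sign $(-1)^{|\mathcal G|-n}$. Since $\operatorname{diam}Q<\varepsilon$, for either arrangement the number of such points lies between $N_r^-(\mathcal G,Q)$ and $N_r^+(\mathcal G,Q)$. Put
$$c=\sum_{\mathcal G}(-1)^{|\mathcal G|-n}c_{\mathcal G},\qquad\Delta(\varepsilon)=\sum_{\mathcal G}(c_{\mathcal G}^+-c_{\mathcal G}^-).$$
Then (7), (8) and Lemma 8 give
$$\limsup_{r\to\infty}\big|r^{-\alpha}p(r,Q)-c\operatorname{vol}Q\big|\le\Delta(\varepsilon)\operatorname{vol}Q.\tag{9}$$

Partition $W$, up to finitely many hyperplanes, into finitely many such polytopes $Q_j$. Every pattern occurs on an open set, so $p(r)\le\sum_jp(r,Q_j)$.

Now shrink each $Q_j$ slightly towards an interior point. The resulting polytopes $Q_j'$ have disjoint closures, so Lemma 3 gives $p(r)\ge\sum_jp(r,Q_j')$ for large $r$.

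Apply (9) to both families and let the shrinking factor tend to $1$. Every limit point of $p(r)/r^\alpha$ then lies within $\Delta(\varepsilon)\operatorname{vol}W$ of $c\operatorname{vol}W$. Letting $\varepsilon\to0$ proves the formula. The limit is positive by Theorem A. ∎

### 6.3 The Ammann–Beenker set

Let $\mathcal O=\mathbb Z[\sqrt2]$, and let a prime denote coordinatewise Galois conjugation. Take
$$\Gamma=\{(u',u):u=(x,y)\in(\mathcal O/\sqrt2)^2,\ x-y\in\mathcal O\},$$
which has covolume $4$. The window is the regular octagon with unit edges and area $2+2\sqrt2$, translated to have its vertices in $\Gamma^*$. Each edge has $a_F=1$, so $\alpha=2$.

For a horizontal edge $F$, the condition $(x,y)\in F-\Gamma(r)^*$ amounts to $y\in\mathcal O/\sqrt2$ and $|y'|\le r$, up to changing $r$ by $O(1)$. The other directions follow by symmetry. Opposite edges give the same condition, so the sum in Theorem B reduces to a sum over sets of directions. Each $c_{\mathcal G}$ is the area of an intersection of centred strips of width $2$, divided by the covolume of the lattice of admissible points.

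| Directions | Number of sets | Area | Covolume |
|---|---|---|---|
| two perpendicular | 2 | $4$ | 2 |
| two at angle $\pi/4$ | 4 | $4\sqrt2$ | 4 |
| three | 4 | $4\sqrt2-2$ | 4 |
| four | 1 | $8\sqrt2-8$ | 4 |

The alternating sum is $4+2\sqrt2$. Multiplying by the area of the window gives $p(r)\sim(16+12\sqrt2)\,r^2$.

## 7. Proof of Theorem C

Put $\Omega=\operatorname{int}W$ and
$$T=\{(v,z_1,\dots,z_n)\in\Omega\times(\partial_0W)^n:\det(\nu(z_1),\dots,\nu(z_n))\ne0\}.$$
Define $\Psi:T\to(\mathbb R^n)^n$ by $\Psi(v,z)=(z_1-v,\dots,z_n-v)$. Splitting the $i$th factor of the target into the tangent and normal directions at $z_i$ shows that the Jacobian of $\Psi$ is $|\det(\nu(z_1),\dots,\nu(z_n))|$. In particular, $\Psi$ is a local diffeomorphism.

Let $\Phi(u)=\#\Psi^{-1}(u)$. By (T2), this function is bounded. It has bounded support and tame level sets, so it is Riemann integrable by (T1). The change of variables formula gives
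$$C_{\rm gen}=\frac{\theta^n}{n!}\int\Phi.$$

**Upper bound for every lattice.** Let $\gamma_1,\dots,\gamma_N$ be the elements of $\Gamma(r)$ with $\gamma_j^*\in W-W$, so that $N=O(r^d)$. Choose a nonsingular representative of each pattern.

Move each $\gamma_j^*$ to a point $u_j$ at distance less than $1/r$. Make the moves so small that each representative keeps its position in the interior or exterior of each translated window. By Sard's theorem, we may also require that all intersections $\bigcap_{j\in I}(Y_j-u_j)$ are transverse, where each $Y_j$ is either $\partial_0W$ or a cell of $\Sigma$.

Put
$$S_j=\Omega\cap(\partial_0W-u_j),\qquad\Omega'=\Omega\setminus\bigcup_j(\Sigma-u_j).$$
Lemma 4 applies to the hypersurfaces $S_j\cap\Omega'$ in $\Omega'$, and the representatives lie in different components of their complement.

By transversality, $S_I\setminus\Omega'$ is a finite union of submanifolds of codimension at least two in $S_I$. So $b_0(S_I\cap\Omega')=b_0(S_I)$. This number is zero for $|I|>n$, and otherwise it is $O(1)$ by (T2). Therefore
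$$p(r)\le\frac1{n!}\sum_{j_1,\dots,j_n}\Phi(u_{j_1},\dots,u_{j_n})+O(N^{n-1}).$$
Moving points by less than $1/r$ does not affect (1). Since $\Phi$ is Riemann integrable, we get $\limsup p(r)/r^{dn}\le C_{\rm gen}$.

**A generic property.** Almost every lattice satisfies the standing assumptions of §1.1. We claim that almost every lattice also has the following property.

> **(G)** If $\gamma_1,\dots,\gamma_n\in\Gamma$ are linearly independent and $\Psi(v,z)=(\gamma_1^*,\dots,\gamma_n^*)$, then $v+\gamma^*\notin\partial W$ for every $\gamma\in\Gamma\setminus\{\gamma_1,\dots,\gamma_n\}$.

By countability, it suffices to fix integer vectors $m_i,m$ and consider $\gamma_i=gm_i$ and $\gamma=gm$.

If $m$ is independent of the $m_i$, then $(\gamma_1^*,\dots,\gamma_n^*,\gamma^*)$ is a surjective linear function of the matrix $g$. Given the $\gamma_i^*$, the bad values of $\gamma^*$ lie in finitely many translates of $\partial W$. So the bad matrices form a null set.

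Otherwise $m=\sum_it_im_i$, and
$$v+\gamma^*=\Big(1-\sum_it_i\Big)v+\sum_it_iz_i.$$
As a map $T\to\mathbb R^n$, this is a submersion if $\sum_it_i\ne1$. It is also a submersion if two of the $t_i$ are nonzero, since two different tangent hyperplanes span $\mathbb R^n$. The only remaining case is $m=m_i$, which is excluded. So the preimage of $\partial W$ is null in $T$, and its image under $\Psi$ is null. This proves (G).

**Lower bound under (G).** By Fubini's theorem, we can choose $\xi\in\mathbb R^n$ such that, for almost every $(v,z)\in T$, all coefficients in $\xi=\sum_i\beta_i\nu(z_i)$ are nonzero. Let $T_1\subset T$ be the open set of full measure on which this holds and the vectors $z_i-v$ are independent. At each point of $T_1$, orient the normals so that all $\beta_i>0$. This defines a *positive side* of $\partial W$ near each $z_i$.

Let $T_0$ be open with compact closure in $T_1$. There is $\rho>0$ such that, for every $(v,z)\in T_0$, membership of $W$ distinguishes the two sides in each ball $B(z_i,2\rho)$, and the following holds:

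> **(H)** If $0<|w|\le\rho$ and every $z_i+w$ lies on the closed positive side, then $\langle\xi,w\rangle>0$.

Indeed, for such $w$ we have $\langle\nu(z_i),w\rangle\ge-O(|w|^2)$ and $\max_i|\langle\nu(z_i),w\rangle|\gg|w|$, while $\beta_i\asymp1$. These estimates are uniform on $T_0$.

Let $\mathcal V_r$ be the set of points $v$ such that $(v,v+\gamma_1^*,\dots,v+\gamma_n^*)\in T_0$ for some $\gamma_i\in\Gamma(r)$. By (G), each $v$ arises from at most $n!$ tuples. The function $\Phi_0(u)=\#(T_0\cap\Psi^{-1}(u))$ is lower semicontinuous, so (1) gives
$$\liminf_{r\to\infty}r^{-dn}|\mathcal V_r|\ge\frac{\theta^n}{n!}\int\Phi_0.$$

For each $v\in\mathcal V_r$, fix such a tuple. Choose a pattern $P(v)$ that occurs at nonsingular points $x$ arbitrarily close to $v$ for which every $x+\gamma_i^*$ is on the positive side. Such points exist because the normals are independent.

Suppose that $v\ne v'$ and $P(v)=P(v')$. For large $r$, Lemma 3 gives $|v-v'|\le\rho$. Equality of the patterns puts every $v'+\gamma_i^*$ on the closed positive side, so (H) gives $\langle\xi,v'-v\rangle>0$. Exchanging $v$ and $v'$ gives the opposite inequality, a contradiction.

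Hence $p(r)\ge|\mathcal V_r|$ for large $r$. Letting $T_0$ increase to $T_1$ yields $\liminf p(r)/r^{dn}\ge C_{\rm gen}$. ∎
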